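\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem*{ftt}{Flat Torus Theorem}

\newcommand{\frk}{\mathop{\textup{flat-rk}}\nolimits}
\newcommand{\ark}{\mathop{\textup{alg-rk}}\nolimits}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\proj}{proj}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\CAT}{\mathsf{CAT}(0)}

\title{Flat rank and periodic flats in buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
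Baumgartner, R\'emy and Willis proved that a topological Kac--Moody group $G$
with Weyl group $W$ satisfies $\ark(W)\le\frk(G)\le\rk(|W|_0)$. We give a short
proof of their two bounds, in the same generality, by deducing both from the
Flat Torus Theorem. It needs neither the passage from quasi-flats to flats nor
a tidying procedure. The method also gives $\frk(G)=\ark(W)$ without the
Caprace--Haglund theorem on flats in Coxeter groups.

\medskip\noindent
\textbf{Key words.} Totally disconnected group, flat rank, tidy subgroup,
building, Kac--Moody group, Flat Torus Theorem.
\end{abstract}

\section*{Introduction}

In Willis' structure theory of totally disconnected, locally compact groups,
flat subgroups play the part of split tori \cite{Wi}. Such a group $G$ acts by
conjugation on the metric space $\B(G)$ of its compact open subgroups. A
subgroup is \textbf{flat} if the displacement functions of all its elements are
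minimal at one and the same point. Modulo the stabilizer of that point it is
free abelian, and the supremum of the resulting ranks is the
\textbf{flat rank} $\frk(G)$.

For automorphism groups of buildings, Baumgartner, R\'emy and Willis \cite{BRW}
compared this invariant with two others. The rank $\rk(X)$ of a $\CAT$-space is
the largest dimension of a flat in $X$, that is, of an isometrically embedded
Euclidean space. The algebraic rank $\ark(W)$ of a group is the largest rank of
a free abelian subgroup. The purpose of this paper is to simplify the proofs of
their two main results. The first is an upper bound.

\begin{thmA}
Let $(\C,S)$ be a thick, locally finite building with Weyl group $W$, Weyl
distance $\delta$ and Davis realization $X$. Let $G$ be a closed group of
automorphisms which, for each $w\in W$, is transitive on the ordered pairs of
chambers at $\delta$-distance $w$.
\begin{itemize}
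\item[\rm(i)] The map $x\mapsto G_x$ is a quasi-isometric embedding of $X$ in
$\B(G)$.
\item[\rm(ii)] Every orbit in $X$ of a flat subgroup of flat rank $n$ is at
finite Hausdorff distance from an $n$-flat. In particular it is an
$n$-dimensional quasi-flat.
\item[\rm(iii)] $\frk(G)\le\rk(X)$.
\item[\rm(iv)] Every flat of $X$ embeds isometrically in the Davis complex
$|W|_0$, hence in every apartment.
\end{itemize}
Consequently $\frk(G)\le\rk(|W|_0)$.
\end{thmA}

Thickness is a tacit hypothesis in the preprint version of \cite{BRW}, whose
proof needs the logarithms of the panel parameters to be positive. Indeed (i)
and (ii) are false for an infinite Coxeter group acting on its own Davis
complex. The other assertions do hold without thickness, as we show in a
complement.

In \cite{BRW}, the root decomposition of a flat group is used to produce a
quasi-flat. A theorem of Kleiner \cite{Kl} turns it into a flat, and an argument
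with hyperplane arrangements, followed by a passage to the limit, moves the flat
into an apartment. Here we note that the free abelian quotient of a flat
subgroup acts properly on a convex subset of $X$, so that the Flat Torus Theorem
supplies a flat at once. A single retraction then carries this flat
isometrically into an apartment.

The second result is a lower bound.

\begin{thmB}
Let $G$ be a group with a locally finite twin root datum and Weyl group $W$, and
let $\overline G$ be the closure of its image in the automorphism group of the
positive building. Every abelian subgroup $A$ of $W$ lifts to a flat subgroup
$\widetilde A$ of $\overline G$ with $\frk(\widetilde A)=\rank_\Z(A)$.
Consequently $\ark(W)\le\frk(\overline G)$.
\end{thmB}

The original proof extends the tidying procedure of \cite{Wi} to automorphisms
that commute modulo a compact group. We exhibit a tidy subgroup directly: it is
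the stabilizer of a generic point of an $A$-invariant flat.

Caprace and Haglund \cite{CH} showed that $\rk(|W|_0)=\ark(W)$, as conjectured
in \cite{BRW}, so the two bounds agree. Their proof requires a detailed study of
the walls that cut an arbitrary flat. Our flats are periodic from the start, and
this allows us to compute the flat rank without their theorem.

\begin{thmAp}
In Theorem~A one has $\frk(G)\le\ark(W)$. Hence in Theorem~B one has
$\frk(\overline G)=\ark(W)$.
\end{thmAp}

Several ingredients come from earlier work. The proof of (i) is a coarse form of
the gallery count in \cite{BRW}. The compactness of normalizers of compact open
subgroups, which underlies our proof of (ii), is used in \cite{CW,CMW} to
compare flat rank with cohomological dimension. The proof of (iv) is modelled on
the classical retraction argument for Euclidean buildings \cite[VI.7]{Br}; the
stronger statement that every flat of a building lies in an apartment is proved
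in \cite{CH}. The closest precedent for our proof of Theorem~B is due to
Baumgartner, Parkinson and Ramagge \cite[Section~4]{BPR}, who showed by counting
walls that the stabilizer of a generic point of an axis is tidy for a single
element. We carry out their argument on a flat, where one point serves for all
elements. Translation groups in affine buildings are treated in a similar way by
Bischof \cite{Bi}. None of the results mentioned in this paragraph is assumed
below.

\medskip
\textsc{Organization of the paper.}
Section~\ref{sec:basics} collects standard facts and two lemmas. Theorem~A is
proved in Section~\ref{sec:upper} and Theorem~B in Section~\ref{sec:lower}.
Section~\ref{sec:complements}, on which these proofs do not depend, contains
Theorem~A$'$ and the case of buildings that are not thick.

\section{Buildings, walls and flat subgroups}\label{sec:basics}

\subsection{Buildings and their Davis realization}

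Our references are \cite[Chapters~5 and~12]{AB} and \cite{Da}. Let $(\C,S)$ be a
locally finite building of type $(W,S)$; thus $S$ and all panels are finite. It
is \textbf{thick} if each panel has at least three chambers. We write
$\ell(c,e)$ for the gallery distance between chambers.

The Davis realization $X$ is glued from copies of a finite simplicial complex
$Q$, one for each chamber. We write its points as $[c,z]$ with $c\in\C$ and
$z\in Q$, and we identify a chamber with its copy of $Q$. The space $X$ is a
proper $\CAT$-space, and a bounded set meets finitely many chambers.
Automorphisms, which may permute $S$, act by simplicial isometries. A
type-preserving automorphism acts by $g[c,z]=[gc,z]$.

The realization $|W|_0$ of the thin building $W$ is the Davis complex. The group
$W$ acts on it properly, and each chamber meets each orbit exactly once. The
fixed set of a reflection is a \textbf{wall}. Walls are convex and form a
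locally finite family. The complement of a wall has two components, its
\textbf{sides}, which the reflection exchanges. A gallery is minimal if and only
if it crosses no wall twice. Two points that are not on opposite sides of any
wall lie in a common chamber.

We use the following standard facts.
\begin{itemize}
\item[(B1)] Any two chambers lie in an apartment, and apartments are
isometrically embedded copies of $|W|_0$. By the \v Svarc--Milnor lemma for $W$,
there is therefore $L\ge1$ with
$L^{-1}\ell(c,e)-L\le d(x,y)\le L\,\ell(c,e)+L$ whenever $x\in c$ and $y\in e$.
\item[(B2)] The retraction $\rho_c\colon X\to|W|_0$,
$[e,z]\mapsto[\delta(c,e),z]$, does not increase distances, and it preserves
distances from every point of $c$.
\item[(B3)] Fix a reduced word for $w$. The chambers $e$ with $\delta(c,e)=w$
correspond bijectively to the non-stuttering galleries of that type issuing
from $c$.
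\item[(B4)] If $\delta(c,c')\in W_J$, where $J\subseteq S$, then
$\delta(c',e)\in W_J\,\delta(c,e)$ for every chamber $e$.
\item[(B5)] The chambers containing a point $y$ form a spherical residue.
Exactly one of them, denoted $\proj_y c$, is nearest to a given chamber $c$. If
$c$ and $y$ lie in an apartment, then $\proj_y c$ is the unique chamber of that
apartment which contains $y$ and is separated from $c$ by no wall through $y$.
\end{itemize}

The next lemma is well known; see \cite{NV} and \cite[Lemma~4.1]{CH}.

\begin{lemma}\label{lem:wall}
A geodesic of $|W|_0$ that is not contained in a wall $M$ meets $M$ in at most
one point. It changes sides there, unless that point is an endpoint.
\end{lemma}

\begin{proof}
Give $|W|_0$ its decomposition into Euclidean Coxeter cells. Let $r$ be the
reflection in $M$, let $x\in M$, and let $\sigma$ be the smallest cell
containing $x$. On every cell containing $\sigma$, the element $r$ acts as an
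orthogonal reflection, in a direction parallel to $\sigma$. So a neighbourhood
of $x$ is a metric product $(-\varepsilon,\varepsilon)\times V$ on which
$r(t,v)=(-t,v)$. The coordinate $t$ is affine along geodesics, and its sign
determines the side of $M$. Thus a geodesic passing through $x$ either changes
sides at $x$ or lies in $M$ near $x$. As $M$ is closed and convex, the lemma
follows.
\end{proof}

\subsection{Flat subgroups of totally disconnected groups}

Let $G$ be totally disconnected and locally compact. The formula
\[
\dd(U,V)=\log\bigl(|U:U\cap V|\cdot|V:U\cap V|\bigr)
\]
defines a conjugation-invariant metric on $\B(G)$. A subgroup $U\in\B(G)$ is
\textbf{tidy} for $g$ if it minimizes $V\mapsto\dd(V,gVg^{-1})$. A subgroup $H$
is flat if some $U$ is tidy for all its elements. In that case an element of $H$
normalizes some compact open subgroup if and only if it normalizes $U$. These
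elements form a subgroup $H(1)$, which contains $H\cap U$.

By \cite{Wi}, $H(1)$ is normal in $H$ and $H/H(1)$ is free abelian. Its rank is
by definition $\frk(H)$. This fact, which is needed to define the flat rank, is
all we take from the structure theory in proving Theorems A, B and~A$'$.

\subsection{Periodic flats}

An isometry is \textbf{semisimple} if its displacement function attains its
infimum. We recall \cite[Theorem~II.7.1]{BH}.

\begin{ftt}
If $\Z^n$ acts properly by semisimple isometries on a $\CAT$-space, then it
preserves an $n$-flat and acts on it as a lattice of translations.
\end{ftt}

Closed automorphism groups of $(\C,S)$ carry the permutation topology, in which
stabilizers of chambers and of points are compact and open. Both bounds rest on
the following lemma.

\begin{lemma}\label{lem:torus}
Let $G$ be a closed, chamber-transitive group of automorphisms of $(\C,S)$, and
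let $K\trianglelefteq H\le G$ with $H/K\cong\Z^n$. Suppose that $K$ has bounded
orbits in $X$ and contains $H\cap U$ for some $U\in\B(G)$. Then $H$ preserves an
$n$-flat of $X$, on which $K$ acts trivially and $H/K$ acts faithfully as a
lattice of translations.
\end{lemma}

\begin{proof}
Fix a chamber $c$. The infimal displacement of $g\in G$ is the infimum of
$\min_{x\in c}d(x,g'x)$ over the conjugates $g'$ of $g$. The conjugates for
which this minimum is below a given bound have only finitely many restrictions
to $c$. Hence $g$ is semisimple.

The fixed set $Y$ of $K$ is closed, convex and $H$-invariant, and it is
non-empty because $K$ has bounded orbits \cite[II.2.8]{BH}. The projection onto
$Y$ is $H$-equivariant and does not increase distances, so $H/K$ acts on $Y$ by
semisimple isometries. For $y\in Y$ and $R>0$, the compact set
$\{g\in G: d(y,gy)\le R\}$ is covered by finitely many left cosets of $U$. As
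$H\cap U\le K$, it meets finitely many cosets of $K$ in $H$. Thus $H/K$ acts
properly on $Y$, and the Flat Torus Theorem applies.
\end{proof}

\section{Flats of an apartment as an upper bound}\label{sec:upper}

Let $G$ and $X$ be as in Theorem~A. Note that $G$ is chamber-transitive, by the
case $w=1$ of the hypothesis.

\subsection{From flat subgroups to flats}

\begin{proof}[Proof of Theorem A\,(i)]
Let $D$ be the number of neighbours of a chamber. The orbit $G_c\,e$ consists of
chambers at gallery distance $\ell(c,e)$ from $c$, and it contains all those at
$\delta$-distance $\delta(c,e)$. By (B3) and thickness,
\[
2^{\ell(c,e)}\le|G_c:G_c\cap G_e|\le D^{\ell(c,e)}.
\]
So $\dd(G_c,G_e)$ lies between two positive multiples of $\ell(c,e)$. If
$x\in c$, then $G_x\,c$ lies in a spherical residue and $G_c\,x$ has at most
$|S|!$ points. Hence $\dd(G_x,G_c)$ is uniformly bounded, and (B1) completes the
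proof.
\end{proof}

\begin{proof}[Proof of Theorem A\,(ii) and (iii)]
Let $H$ be flat of flat rank $n$, with tidy subgroup $U$, and let $x\in X$. Each
$k\in H(1)$ normalizes $U$, so $\dd(G_x,G_{kx})\le2\,\dd(G_x,U)$. By (i), the
orbits of $H(1)$ are bounded. Lemma~\ref{lem:torus}, with $K=H(1)$, gives an
$n$-flat on which $H$ acts cocompactly by translations. Every $H$-orbit is at
finite Hausdorff distance from it. This proves (ii).

It also proves (iii), since a flat subgroup of infinite flat rank would contain
flat subgroups of every finite flat rank.
\end{proof}

\subsection{From the building to an apartment}

The next proposition gives (iv), and so completes the proof of Theorem~A. It
involves neither the group nor thickness.

\begin{proposition}\label{prop:retract}
Let $F$ be a flat in $X$. Some chamber contains a non-empty open subset of $F$.
For every such chamber $c$, the retraction $\rho_c$ is isometric on $F$.
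\end{proposition}

\begin{proof}
A ball of $F$ is covered by finitely many chambers. They are closed, so one of
them has interior points in $F$.

Let $p$ be an interior point of $c\cap F$ in $F$, and write $\rho=\rho_c$. Given
$x,y\in F$, choose $t\in(0,1)$ so small that the points $x'=p+t(x-p)$ and
$y'=p+t(y-p)$ of $F$ lie in $c$. By (B2), $\rho$ preserves distances from $p$,
$x'$ and $y'$. Hence $\rho x'$ and $\rho y'$ lie on the geodesics from $\rho p$
to $\rho x$ and to $\rho y$, at the fraction $t$ of their lengths. The $\CAT$
inequality and (B2) give
\[
t\,d(x,y)=d(x',y')=d(\rho x',\rho y')\le t\,d(\rho x,\rho y)\le t\,d(x,y).
\qedhere
\]
\end{proof}

\section{Abelian subgroups as a lower bound}\label{sec:lower}

In the situation of Theorem~B, the positive building is thick and locally
finite, and the action of $G$ is type-preserving and strongly transitive
\cite[Chapter~8]{AB}. Thus $\overline G$ satisfies the hypotheses of Theorem~A,
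and the stabilizer $N\le G$ of the standard apartment induces $W$ on it. Let
$\widetilde A$ be the image in $\overline G$ of the preimage of $A$ in $N$.
Theorem~B is then a special case of the following statement.

\begin{theorem}\label{thm:lower}
Let $G$ be as in Theorem~A and type-preserving. Let $H\le G$ stabilize an
apartment $\Sigma$ and induce on it an abelian subgroup $A$ of $W$. Then $H$ is
flat and $\frk(H)=\rank_\Z(A)$.
\end{theorem}

\begin{proof}
Let $q_s+1$ be the size of an $s$-panel. If a minimal gallery from $c$ to $e$
has type $s_1\cdots s_l$, then by (B3)
\[
q(c,e):=|G_c\,e|=q_{s_1}\cdots q_{s_l}.
\]
So $q$ is symmetric and multiplicative along minimal galleries, and by thickness
$q(c,e)=1$ only if $c=e$.

\smallskip
\textit{Step 1: a generic point.}
Since $W$ acts properly and cocompactly on a $\CAT$-space, its abelian subgroup
$A$ is finitely generated \cite[II.7.6]{BH}. Let $T$ be the torsion subgroup of
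$A$. Lemma~\ref{lem:torus}, applied to $T\trianglelefteq A\le W$ acting on
$\Sigma$, gives a flat $F\subseteq\Sigma$ on which $A$ acts by translations with
kernel $T$.

Let $\M$ be the set of walls of $\Sigma$ containing $F$. By
Lemma~\ref{lem:wall}, each of the countably many other walls meets $F$ in a
proper affine subspace, possibly empty. Choose $p\in F$ outside these subspaces.
As $A$ preserves $\M$, the walls through any point of the orbit $Ap$ are exactly
those of $\M$. The stabilizer in $W$ of a point is generated by the reflections
fixing it, so all points of $Ap$ have the same stabilizer $P$ in $W$.

We shall show that $U=G_p$ is tidy for every $h\in H$. Put $p_j=h^jp$, choose a
chamber $c_0$ of $\Sigma$ containing $p$, and put $c_j=\proj_{p_j}c_0$. By (B5),
no wall of $\M$ separates two of the $c_j$, and hence $c_j=\proj_{p_j}c_i$ for
all $i,j$.

\smallskip
\textit{Step 2: the distance between two stabilizers.}
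We claim that
\begin{equation}\label{eq:dist}
\dd(G_{p_i},G_{p_j})=2\log q(c_i,c_j).
\end{equation}
Identify $\Sigma$ with $|W|_0$ so that $c_i$ is the chamber $1$. Then $P=W_J$,
where $J$ is the type of the residue of $p_i$. For $u\in G_{p_i}$, (B4) gives
\[
\delta(c_i,uc_j)=\delta(u^{-1}c_i,c_j)=w\,\delta(c_i,c_j)=\delta(c_i,wc_j)
\quad\text{for some }w\in P.
\]
So $uc_j=b(wc_j)$ for some $b\in G_{c_i}$. Since types are preserved,
$up_j=b(wp_j)=bp_j$. This shows that $G_{p_i}\,p_j=G_{c_i}\,p_j$. Moreover, an
element of $G_{c_i}$ fixes $p_j$ if and only if it fixes $\proj_{p_j}c_i=c_j$.
Hence $|G_{p_i}\,p_j|=|G_{c_i}\,c_j|=q(c_i,c_j)$, and \eqref{eq:dist} follows by
symmetry.

\smallskip
\textit{Step 3: tidiness.}
A wall separating $c_j$ from $c_{j+1}$ is not in $\M$, so $p_j$ and $p_{j+1}$
lie on opposite sides of it. The points $p_j$ coincide or lie in order on a
line. By Lemma~\ref{lem:wall}, a given wall therefore separates $c_j$ from
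$c_{j+1}$ for at most one $j$. Thus minimal galleries from $c_0$ to $c_1$, from
$c_1$ to $c_2$, and so on, concatenate to a minimal gallery. By \eqref{eq:dist}
we get, for every $m\ge1$ and $V\in\B(G)$,
\[
m\,\dd(U,hUh^{-1})=\dd(U,h^mUh^{-m})\le2\,\dd(U,V)+m\,\dd(V,hVh^{-1}).
\]
Dividing by $m$ and letting $m\to\infty$ shows that $U$ is tidy for $h$. (This
last step is the easy half of M\"oller's criterion \cite[Corollary~3.5]{Mo}.) So
$H$ is flat.

Finally, by \eqref{eq:dist}, $h$ normalizes $U$ if and only if $c_0=c_1$. As a
chamber meets each $W$-orbit once, this means that $hp=p$, that is, that $h$
induces an element of $T$. Hence $H/H(1)\cong A/T$.
\end{proof}

\section{Equality of ranks, and buildings that are not thick}
\label{sec:complements}

\subsection{Algebraic rank as an upper bound}

We show that the retraction of Proposition~\ref{prop:retract} takes a periodic
flat to a periodic flat. Geodesics of $|W|_0$ may branch, but they have the
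following uniqueness property.

\begin{lemma}\label{lem:unique}
Let $\gamma,\gamma'$ be geodesic rays in $|W|_0$ that share a non-trivial
initial segment. If $\gamma'(t)\in W\gamma(t)$ for all $t$, then
$\gamma=\gamma'$.
\end{lemma}

\begin{proof}
It suffices to show that if the rays agree on $[0,t_0]$, with $t_0>0$, then they
agree slightly beyond $t_0$. By Lemma~\ref{lem:wall}, a wall through
$\gamma(t_0)$ either contains both rays or is crossed by both in the same
direction. The other walls miss a neighbourhood of $\gamma(t_0)$. So for $t$
near $t_0$ the points $\gamma(t)$ and $\gamma'(t)$ are not on opposite sides of
any wall. They lie in one chamber and in one $W$-orbit, and are therefore equal.
\end{proof}

\begin{proof}[Proof of Theorem A$'$]
Let $H\le G$ be flat of flat rank $n\ge1$. We found in Section~\ref{sec:upper}
an $n$-flat $F$ on which $H$ acts as a lattice of translations. The
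type-preserving elements of $H$ form a subgroup of finite index, so they also
induce a lattice $\Lambda\cong\Z^n$. Let $c$ be a chamber containing a non-empty
open subset $O$ of $F$.

Let $h\in H$ be type-preserving, and put $w=\delta(c,hc)$. The maps $\rho_c$ and
$w\circ\rho_{hc}$ are isometric on $F$ by Proposition~\ref{prop:retract}. They
agree on $hc$, and their values at any point lie in the same $W$-orbit.
Lemma~\ref{lem:unique}, applied along the rays of $F$ issuing from a point of
$hO$, shows that they agree on $F$. Since $\rho_{hc}\circ h=\rho_c$, we obtain
\[
\rho_c(hx)=w\,\rho_c(x)\qquad(x\in F).
\]
Thus, if we identify $F$ with $\rho_c(F)$, every element of $\Lambda$ is induced
by an element of $W$.

Let $\Gamma$ be the group of all elements of $W$ inducing an element of
$\Lambda$ on this flat. As $W$ acts properly, $\Gamma\to\Lambda$ has finite
kernel. So $\Gamma$ is finitely generated and has finite conjugacy classes. Its
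centre therefore has finite index and contains a copy of $\Z^n$. Hence
$n\le\ark(W)$. The second assertion now follows from Theorem~B.
\end{proof}

\subsection{The upper bound without thickness}

If some panels have only two chambers, then $H(1)$ can have unbounded orbits,
and neither the argument of \cite{BRW} nor that of Section~\ref{sec:upper}
applies. For completeness we show that the inequality survives. Here, and only
here, we use two further results.
\begin{itemize}
\item If $H$ is flat with tidy subgroup $U$ and $H/H(1)=\Z^n$, then
$hH(1)\mapsto\dd(U,hUh^{-1})$ is the restriction of a norm on $\R^n$. This
follows from the formula for the scale in terms of roots \cite[Section~6]{Wi}.
\item If $X$ is a proper $\CAT$-space with cocompact isometry group, then
compact subsets of its asymptotic cones have topological dimension at most
$\rk(X)$ \cite[Theorems~A and~C]{Kl}.
\end{itemize}

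\begin{proposition}
Assertions {\rm(iii)} and {\rm(iv)} of Theorem~A, and hence the inequality
$\frk(G)\le\rk(|W|_0)$, hold without thickness.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:retract}, only (iii) needs proof. Let $H$ be flat with
tidy subgroup $U$ and $H/H(1)=\Z^n$. Choose a point $o$ fixed by $U$. For
$v=hH(1)$, put $U_v=hUh^{-1}$, and let $Z_v$ be the closed convex hull of
$hH(1)o=H(1)ho$. Then $U_v$ fixes $Z_v$ pointwise, and the Hausdorff distance
from $Z_0$ to $Z_v$ is at most $d(o,ho)$. Applying this to a basis of $\Z^n$ and
translating by $H$, we find $C$ with
\begin{equation}\label{eq:haus}
d_{\rm Haus}(Z_u,Z_v)\le C\,|u-v|.
\end{equation}

The group $G$ is generated by a chamber stabilizer $G_c$ and by elements
exchanging $c$ with a neighbour. All these lie in compact subgroups, so $G$ is
unimodular. Thus the $U_v$ have equal Haar measure and the point stabilizers
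have bounded measure, so that $|G_y:U_v|$ is uniformly bounded for $y\in Z_v$.
The upper estimate in the proof of (i) did not use thickness. Combining it with
the first result above, we find $C'$ with
\begin{equation}\label{eq:sep}
|u-v|\le C'\,d(y,z)+C'\qquad(y\in Z_u,\ z\in Z_v).
\end{equation}

Let $X_\omega$ be an ultralimit of the pointed spaces $(X,d/m,o)$, $m\ge1$. For
$v\in\R^n$, let $Z^\omega_v\subseteq X_\omega$ be the ultralimit of the sets
$Z_{\lfloor mv\rfloor}$. These sets are non-empty, closed and convex. They
satisfy \eqref{eq:haus}, and by \eqref{eq:sep} they are pairwise disjoint. Let
$f(v)$ be the point of $Z^\omega_v$ nearest to $o$. Then
$f\colon\R^n\to X_\omega$ is injective.

It is also continuous. Indeed, let $v_k\to v$ and let $z_k$ be the projection of
$f(v_k)$ to $Z^\omega_v$. By \eqref{eq:haus}, $d(z_k,f(v_k))\to0$ and
$d(o,z_k)\to d(o,f(v))$. As $X_\omega$ is $\CAT$,
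\[
d(z_k,f(v))^2\le d(o,z_k)^2-d(o,f(v))^2\longrightarrow0.
\]
So $X_\omega$ contains a homeomorphic copy of a closed $n$-ball, and
$n\le\rk(X)$.
\end{proof}

\end{document}
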